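\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\EO}{EO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The Minimum Number of Eulerian Orientations of a Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for fixed even $d\ge4$, the lower bound of Lieb, Wu and Schrijver on the number of Eulerian orientations of a $d$-regular graph with $n$ vertices can be improved by a factor of order $\sqrt{n/\log n}$. This proves a conjecture of Srimani, Verstra\"ete and Yang, with a larger constant than they proposed, and determines the minimum up to a factor of $2+o(1)$. The proof carries the marked cells and the forest condition of Chan's enumeration of tree-like maps \cite{Chan} over to closed trails.
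\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer, and let $d\ge4$ be an even integer. A \emph{pseudograph} is a graph in which loops and parallel edges are allowed. A loop adds 2 to the degree of its vertex and can be directed in two ways. An orientation is \emph{Eulerian} if every vertex has as many incoming as outgoing edges, and $\EO(G)$ denotes the number of Eulerian orientations of $G$. Logarithms with no base are natural, and $\gamma$ is Euler's constant. We write
\[
S_d(n)=\left(2^{-d/2}\binom{d}{d/2}\right)^{n}\qquad\text{and}\qquad
\Psi_d(n)=\frac12\sqrt{\frac{\pi e^{-\gamma}\,dn}{\log_{d-1}n}}.
\]
With this notation, we prove the following.

\begin{thm}\label{thm:main}
Fix an even integer $d\ge4$. As $n\to\infty$, every $d$-regular pseudograph $G$ with $n$ vertices satisfies
\[
\EO(G)\ge(1-o(1))\,\Psi_d(n)\,S_d(n),
\]
where the error term depends only on $d$ and $n$.
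\end{thm}

The quantity $S_d(n)$ is Pauling's estimate for the number of states of ice. It is a classical result that this estimate is a lower bound.

\begin{thm}[Lieb--Wu \cite{LW}, Schrijver \cite{Sch}]\label{thm:Sch}
Every $d$-regular pseudograph $G$ with $n$ vertices has $\EO(G)\ge S_d(n)$.
\end{thm}

Schrijver also showed that the base of the exponential cannot be increased. What remains is to find the subexponential factor in the minimum. The best previous bounds on this factor are the following.

\begin{thm}[Srimani--Verstra\"ete--Yang \cite{SVY}]\label{thm:SVY}
Let $d\ge4$ be even, and let $a=\frac{d-1}{4}\log\frac{d}{d-1}$, so that $a<\frac14$. There is a constant $c>0$ such that every simple $d$-regular graph $G$ with $n$ vertices has
\[
\EO(G)\ge c\left(n/\log^2n\right)^{a}S_d(n).
\]
On the other hand, for every $n\ge(d-1)^{64}$, some $d$-regular pseudograph $G$ with $n$ vertices has
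\[
\EO(G)\le\frac{\sqrt{\pi e^{-\gamma}dn}}{\sqrt{\log_{d-1}n}-2}\,S_d(n).
\]
\end{thm}

The same authors conjectured \cite[Conjecture 1]{SVY} that the upper bound has the right order. Precisely, they conjectured that every $d$-regular pseudograph satisfies
\[
\EO(G)\ge(1-o(1))\,e^{-\gamma/2}\left(\frac{\pi n}{2\log_{d-1}n}\right)^{1/2}S_d(n).
\]
Theorem \ref{thm:main} proves this, with the right hand side multiplied by $\sqrt{d/2}$. Together with the second half of Theorem \ref{thm:SVY}, it gives the minimum up to a factor that does not depend on $d$.

\begin{cor}
For fixed even $d\ge4$, the minimum of $\EO(G)$ over all $d$-regular pseudographs with $n$ vertices lies between $(1-o(1))\Psi_d(n)S_d(n)$ and $(2+o(1))\Psi_d(n)S_d(n)$.
\end{cor}

We do not determine the constant within this range. A correction of order $n/\log n$ appears in the same way in McKay's upper bound for the number of spanning trees of a regular graph \cite{McKay}. The relation between spanning trees and Eulerian orientations is studied by Isaev, McKay and Zhang \cite{IMZ}.

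Our method comes from map enumeration. Goulden and Slofstra \cite{GS} and Chan \cite{Chan} encode a map by an unlabelled array subject to a balance condition and a forest condition, where the roots of the forest are marked cells. Chan then removes one row at a time, at the price of changing the number of marked cells. We treat closed trails in the same way. The balance condition becomes the choice of an orientation, marked edges serve as roots, and the forest condition turns the relevant probability into a determinant. We then change the number of marks one at a time. Passing from $k$ to $k+1$ marks contributes a factor of about $1+\frac1{2k}$, and the product of these factors is the square root in Theorem \ref{thm:main}.

\section{Transition Systems and Marked Orientations}

We begin with the objects that will be counted in place of orientations.

\begin{defn}
Let $H$ be a pseudograph whose degrees $d_v$ are even and positive. A \emph{transition system} $\sigma$ is a choice, at each vertex, of a pairing of the half-edges at that vertex. It partitions the edges into closed trails, and $X$ denotes the number of these trails. Unless stated otherwise, $\sigma$ is uniformly random. We let $z(H)=\E\,2^X$.
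\end{defn}

\begin{defn}
Let $R$ be a set of edges of $H$, called \emph{marks}. Cut each mark into two pendant edges. Then $\sigma$ partitions the edges into $|R|$ open trails, called \emph{strands}, and $Y_R$ closed trails, which are the trails of $H$ that contain no mark. We let $N(R)=\P(Y_R=0)$.

A \emph{marked orientation} $O$ is an orientation of the cut graph in which each vertex of $H$ has equal in-degree and out-degree. Its directed edges are called \emph{arcs}. A pendant arc is a \emph{source} if it points towards its vertex of $H$, and a \emph{sink} otherwise. There are $|R|$ of each. The matrix $P=P_O$, indexed by the arcs, has $P(x,y)=2/d_v$ if $x$ enters and $y$ leaves the vertex $v$ of $H$, and $P(x,y)=0$ otherwise.
\end{defn}

Every row of $P$ has sum 1, except for the zero rows of the sinks. Every column has sum 1, except for the zero columns of the sources.

Say that $\sigma$ and $O$ are \emph{compatible} if $\sigma$ pairs incoming with outgoing arcs. Let $\P_O$ and $\E_O$ refer to a uniformly random $\sigma$ compatible with $O$. Each $\sigma$ is compatible with $2^{Y_R+|R|}$ marked orientations, and each $O$ with $\prod_v(d_v/2)!$ transition systems. Hence, for any function $F$ of $\sigma$,
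\begin{equation}\label{eq:double}
\E\left[2^{Y_R}F\right]=\omega\sum_O\E_O F,\qquad\text{where }\omega=2^{-|R|}\prod_v\frac{(d_v/2)!}{(d_v-1)!!}.
\end{equation}
Taking $R=\emptyset$ and $F=1$ gives the identity $\EO(G)=z(G)S_d(n)$ of Lieb and Wu \cite{LW}. Our task is therefore to bound $z(G)$ from below.

The next lemma plays the role of the forest condition. Choose one outgoing arc at each vertex uniformly at random. By the matrix-tree theorem, $\det(I-P)$ is the probability that these arcs form a forest rooted at the sinks. The case $t=1$ of the first statement below is thus the last-exit bijection behind the BEST theorem \cite{BEST} and the label recovery procedure in \cite{GS,Chan}. We give a proof that also yields the cofactors.

\begin{lem}\label{lem:forest}
Let $O$ be a marked orientation. For every $t$,
\[
\det(I-tP)=\E_O\prod_C\left(1-t^{|C|}\right),
\]
where $C$ runs over the closed trails without marks. Furthermore, for arcs $x$ and $y$,
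\begin{align*}
\adj(I-P)(x,y)={}&\P_O(Y_R=0,\text{ and $y$ equals or follows $x$ on a strand})\\
&+\P_O(Y_R=1,\text{ and $x,y$ lie on the closed trail}).
\end{align*}
\end{lem}

\begin{proof}
View $\sigma$ as the $0$--$1$ matrix that sends each arc to its successor. Group the rows by the vertex that the arc enters, and the columns by the vertex that it leaves. Then $\sigma$ consists of independent uniform permutation matrices, one for each vertex, and $P$ consists of their expectations. Within one block, a minor of order at least 2 has expectation 0, since interchanging two rows preserves the distribution. The same minor of $P$ is 0, since each block of $P$ has rank 1. Hence every minor of $\sigma$ has the corresponding minor of $P$ as its expectation. By multilinearity, the same holds for $I-t\sigma$ and $I-tP$.

For a fixed $\sigma$, we have $\det(I-t\sigma)=\prod_C(1-t^{|C|})$, which proves the first statement. For the second, let $t\uparrow1$ in $\adj(I-t\sigma)=\det(I-t\sigma)\sum_{j\ge0}t^j\sigma^j$. The limit of the $(x,y)$ entry is 1 in the two cases listed, and 0 in all others.
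\end{proof}

Write $D=D_O=\det(I-P)$, and write $B=B_O=(I-P)^{-1}$ when the inverse exists. For an unmarked edge $x$, the difference $N(R\cup\{x\})-N(R)$ is the probability that $Y_R=1$ and that $x$ lies on the closed trail. Combining Lemma \ref{lem:forest} with \eqref{eq:double} gives the effect of one additional mark.

\begin{cor}\label{cor:mark}
Suppose that $D_O\ne0$ for every marked orientation $O$. Then, for every edge $x\notin R$,
\[
N(R)=\omega\sum_OD_O\qquad\text{and}\qquad N(R\cup\{x\})-N(R)=\frac\omega2\sum_OD_O\,(B_O-I)(x,x).
\]
\end{cor}

\section{Definitions and Properties of Minimal Graphs}

In this section, we show that a smallest counterexample has large girth and expands well. Fix $0<\varepsilon<1$ and a large integer $n_0$. Let
\[
\psi(n)=\min\{n/n_0,\ (1-\varepsilon)\Psi_d(n)\},
\]
with $\Psi_d(1)=\infty$. Note that $\psi(n)/n$ is non-increasing.

\begin{defn}
A \emph{minimal graph} is a $d$-regular pseudograph $G$ with $z(G)<\psi(n)$ whose number $n$ of vertices is as small as possible.
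\end{defn}

We will show that no minimal graph exists if $n_0$ is large enough. As $\psi(n)=(1-\varepsilon)\Psi_d(n)$ for large $n$, this proves Theorem \ref{thm:main}.

\begin{conv}
For the rest of the paper we use the following notation.
\begin{itemize}
\item $G$ is a minimal graph with vertex set $V$, and it has $n$ vertices and $m=dn/2$ edges. Since $z(G)\ge1$, we have $n>n_0$, so $n$ is large. We also have $z(G)<n$.
\item Implied constants depend only on $d$. A quantity is \emph{negligible} if it is $O(n^{-c})$ for some $c=c(d)>0$. This property is preserved under multiplication by powers of $\log n$.
\item We set $b=\lfloor0.4\log_{d-1}n\rfloor$, $K=\lceil\log^4n\rceil$, $\tau=2\lceil\log^6n\rceil$, $q=\log^{-11}n$, $t=1-q$, and $L=\lfloor\log^{13}n\rfloor$. A closed trail is \emph{short} if its length is at most $L$.
\item A \emph{cycle} is a closed trail with no repeated vertex. Its \emph{weight} $w(C)=(d-1)^{-|C|}$ is the probability that it is a trail of $\sigma$. For $A\subseteq V$, we let $\mu(A)$ be the sum of $w(C)t^{|C|}$ over the short cycles of $G[A]$, and we let $\mu=\mu(V)$.
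\item $\partial A$ is the set of edges with exactly one end in $A$.
\end{itemize}
\end{conv}

The first property is obtained by removing a set of vertices and keeping only the connections that they make. The removal of a single vertex is the inductive step in \cite{SVY}.

\begin{lem}\label{lem:remove}
If $\emptyset\ne A\subseteq V$ and $|A|\le n/2$, then the cycles of $G[A]$ have total weight less than $2|A|/n$. In particular, $G$ is simple and has girth greater than $2b$. Furthermore, the cycles of $G$ have total weight at most $\log_2n$.
\end{lem}

\begin{proof}
Fix the pairings at the vertices of $A$, and let $X_A$ be the number of closed trails inside $A$. Replace each open trail through $A$ by an edge. This leaves a $d$-regular pseudograph on $V\setminus A$. By minimality,
\[
\psi(n)>z(G)\ge\E\left[2^{X_A}\right]\psi(n-|A|)\ge(1+\E X_A)\,\frac{n-|A|}{n}\,\psi(n).
\]
Hence $\E X_A<2|A|/n$, and $\E X_A$ is at least the total weight in question. A cycle of length at most $2b$ would have weight at least $n^{-0.8}$, contrary to this bound. The last statement follows from $2^{\E X}\le z(G)<n$.
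\end{proof}

Call a set $\Gamma$ of cycles \emph{clean} if the cycles are vertex-disjoint and their union is an induced subgraph of $G$. Let $G-\Gamma$ be obtained by deleting the edges of these cycles. In $G-\Gamma$, the vertices of $\Gamma$ have degree $d-2$ and are pairwise non-adjacent. Conditioned on the members of $\Gamma$ being trails of $\sigma$, the rest of $\sigma$ is a uniform transition system of $G-\Gamma$.

\begin{lem}\label{lem:walk}
Let $\Gamma$ be clean. Consider a random non-backtracking walk in $G-\Gamma$, which may stop at any time. Suppose that whenever it passes through a vertex outside $\Gamma$, no edge is taken with conditional probability greater than $\frac12$. Then, for $j\ge b$ and given the first $j-b$ steps, the probability that the walk is at a specified vertex after $j$ steps is negligible.
\end{lem}

\begin{proof}
As the girth exceeds $2b$, there is at most one way to complete the last $b$ steps. At least $b/2-2$ of these steps are chosen at vertices outside $\Gamma$, and $2^{-b/2}$ is negligible.
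\end{proof}

\begin{lem}\label{lem:rare}
The following quantities are negligible.
\begin{enumerate}
\item For a clean $\Gamma$ and a vertex $v$, the expected number of short closed trails through $v$ in a transition system of $G-\Gamma$. In particular, the total weight of the short cycles of $G$ through $v$.
\item The total weight of the short cycles of $G$ that have a chord.
\item The sum of $w(C)w(C')$ over the pairs of short cycles at distance at most 1.
\item The expected number of short closed trails of $\sigma$ in $G$ that are not cycles.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), follow the trail that leaves $v$ along a given edge, and stop at the first repeated vertex. A repetition at step $j\le L$ is a return to one of at most $L$ vertices visited before step $j-b$. Now apply Lemma \ref{lem:walk}.

By Lemma \ref{lem:remove}, the sum of $|C|w(C)$ over the short cycles is at most $L\log_2n$. Together with (1), this gives (3). A cycle $C$ with a chord splits into two cycles $C_1$ and $C_2$ that share the chord, and $w(C)=(d-1)^2w(C_1)w(C_2)$. So (2) follows from (3).

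For (4), a closed trail that is not a cycle contains a consecutive segment that forms a cycle $C$, beginning and ending at some vertex $v$. Exchanging two pairs at $v$ splits the trail into $C$ and a closed trail $C'$ through $v$. This does not change the probability, and at most $d$ trails give the same triple $(C,v,C')$. Given that $C$ is a trail, the expected number of short closed trails $C'$ through $v$ is at most $d$. By (1), it is negligible if $C$ has no chord. Summing over $C$ and $v$, and using (2), gives (4).
\end{proof}

Next, we show that cycles become unavoidable from length $2\log_{d-1}n$ onwards. For the whole graph, a similar bound for closed walks appears in \cite{SVY}. We also need a version for subsets.

\begin{lem}\label{lem:cycles}
We have
\[
e^{\mu}\ge(1-o(1))\left(2e^\gamma q\log_{d-1}n\right)^{-1/2}.
\]
Furthermore, $|\partial A|\ge|A|/\log^2n$ whenever $|A|\le n/2$.
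\end{lem}

\begin{proof}
Let $A\ne\emptyset$ and $\beta=|\partial A|/(d|A|)$. Extend $G[A]$ to a $d$-regular graph by attaching an infinite tree in place of each edge of $\partial A$. The $\ell$-step transition operator of the non-backtracking random walk on the vertices of this graph is $f_\ell$ applied to the adjacency operator, where
\[
f_0=1,\qquad f_1(\lambda)=\lambda/d,\qquad(d-1)f_{\ell+1}=\lambda f_\ell-f_{\ell-1}.
\]
In terms of the Chebyshev polynomials of the second kind, evaluated at $\lambda/(2\sqrt{d-1})$, we have
\[
f_\ell=\frac{(d-1)U_\ell-U_{\ell-2}}{d\,(d-1)^{\ell/2}}\qquad(\ell\ge2).
\]
Hence $|f_\ell|\le(\ell+1)(d-1)^{-\ell/2}$ for $|\lambda|\le2\sqrt{d-1}$. For $2\sqrt{d-1}\le\lambda\le d$, the values $f_\ell$ are positive, and the recurrence shows that they are non-increasing in $\ell$. Also, $f_\ell(-\lambda)=(-1)^\ell f_\ell(\lambda)$.

Let $\ell_0$ be the least even integer above $2\log_{d-1}n+\sqrt{\log n}$. For even $\ell\ge\ell_0$, it follows that $f_\ell+f_{\ell+1}+1/(n\log n)$ is non-negative on $[-d,d]$. The corresponding operator is positive semidefinite, so its trace over $A$ is at least its Rayleigh quotient at the indicator of $A$. A walk from a uniform vertex of $A$ leaves $A$ at any given step with probability at most $\beta$. Therefore, if $u_\ell$ is the sum over $v\in A$ of the probability that the walk from $v$ is at $v$ after $\ell$ steps, then
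\begin{equation}\label{eq:u}
u_\ell+u_{\ell+1}\ge2-2(\ell+1)\beta-1/\log n\qquad\text{for even }\ell\ge\ell_0.
\end{equation}

We now pass from walks to cycles. Let $a_\ell$ be $(d-1)^{-\ell}$ times the number of rooted closed walks of length $\ell$ in $G[A]$ that are cyclically non-backtracking. A walk counted by $u_\ell$ consists of such a walk and a tail of length $h\ge0$ that is traversed twice. Hence
\[
u_\ell\le\sum_{h\ge0}c_ha_{\ell-2h},\qquad\text{where }c_0=\frac{d-1}{d}\text{ and }c_h=\frac{d-2}{d(d-1)^h}\text{ for }h\ge1.
\]
Since $\sum_hc_h=1$, we have $\sum_{\ell\le L}y_\ell u_\ell\le\sum_{\ell\le L}y_\ell a_\ell$ for every non-increasing sequence $y_\ell\ge0$.

For $A=V$, consider the walks counted by $\sum_{\ell\le L}a_\ell$ that are not cycles. After one of at most $L$ changes of root, each splits into two non-backtracking closed walks at a common vertex. By Lemma \ref{lem:walk}, their contribution is at most a negligible multiple of $\sum_{\ell\le L}u_\ell\le\sum_{\ell\le L}a_\ell$. The cycles contribute at most $2L\log_2n$. So the contribution of the other walks is negligible, for $V$ and hence for every $A$.

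Each cycle of length $\ell$ gives $2\ell$ rooted walks. Taking $y_\ell=t^\ell/(2\ell)$, we obtain
\[
\mu(A)\ge\sum_{\ell\le L}\frac{t^\ell}{2\ell}\,u_\ell-o(1).
\]
If $A=V$, then $\beta=0$, and \eqref{eq:u} gives
\[
\mu\ge\sum_{\ell_0<\ell\le L}\frac{t^\ell}{2\ell}-o(1)=\frac12\left(\log\frac1q-\log\ell_0-\gamma\right)-o(1).
\]
This is the first statement. If $|\partial A|<|A|/\log^2n$, then the terms with $\ell_0\le\ell\le\log^{3/2}n$ already give $\mu(A)\ge(\frac14-o(1))\log\log n$. For $|A|\le n/2$, this contradicts Lemma \ref{lem:remove}.
\end{proof}

We will condition on the short trails of $\sigma$, but only when they form a set of the following kind.

\begin{defn}
A set $\Gamma$ of short cycles is \emph{admissible} if it is clean, it has at most $\log^2n$ members, and $z(G-\Gamma)\le\exp(\log^4n)$.
\end{defn}

\begin{lem}\label{lem:admissible}
We have $\displaystyle\sum_{\Gamma\text{ admissible}}\ \prod_{C\in\Gamma}2w(C)t^{|C|}\ge(1-o(1))\,e^{2\mu}$.
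\end{lem}

\begin{proof}
Let $y_C=2w(C)t^{|C|}$. Form a random set $\Gamma$ by including each short cycle independently with probability $y_C/(1+y_C)$. The sum in question equals $\P(\Gamma\text{ is admissible})\prod_C(1+y_C)$. As each $y_C$ is negligible and $\mu\le\log_2n$, the product is $(1-o(1))e^{2\mu}$.

By Lemma \ref{lem:rare}(2) and (3), $\Gamma$ is clean with probability $1-o(1)$. Its expected size is at most $2\log_2n$, so the bound on its size also holds with probability $1-o(1)$. Summing over the sets $\Gamma$ with these two properties,
\[
\sum_\Gamma z(G-\Gamma)\prod_{C\in\Gamma}y_C\le\sum_\Gamma\E\left[2^X;\ \text{all members of $\Gamma$ are trails}\right]\le z(G)(m+1)^{\log^2n}.
\]
The right hand side is $\exp(O(\log^3n))$, so Markov's inequality gives the third property.
\end{proof}

From here on, $\Gamma$ is admissible, $H=G-\Gamma$, and $M=(1-o(1))m$ is the number of edges of $H$. All estimates are uniform in $\Gamma$. The last lemma of this section says that every marked orientation of $H$ mixes quickly. The treatment of a non-reversible chain through its quadratic form follows Mihail \cite{Mihail}.

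\begin{lem}\label{lem:mix}
There is a $\kappa\ge c\log^{-4}n$, with $c=c(d)>0$, such that for every set $R$ of marks of $H$, every marked orientation, and every real vector $f$,
\begin{equation}\label{eq:gap}
\langle f,(I-P)f\rangle\ge\kappa\min_{s\in\mathbb R}\|f-s\one\|^2.
\end{equation}
Furthermore, if $Q=\frac12(I+P)$ and $\rho=1+n^{-10}$, then every entry of $Q^\tau$ is at most $\rho/M$. If $R\ne\emptyset$, then $P$ has spectral radius less than 1.
\end{lem}

\begin{proof}
We first show that, in $H$, every set $A$ with $|A|\le n/2$ has at least $|A|/(2\log^2n)$ boundary edges. If $|A|\ge2L\log^4n$, this follows from Lemma \ref{lem:cycles}, as at most $L\log^2n$ edges have been deleted. Suppose that $A$ is smaller. By \cite{AHL}, a graph of average degree $\bar d\ge2$ and girth greater than $2b$ has at least $(\bar d-1)^b$ vertices. So $H[A]$ has average degree at most $2+o(1)$. Let $A_1$ be the set of vertices of $A$ outside $\Gamma$. If $|A_1|\ge|A|/(2d)$, there are at least $2|A_1|-o(|A|)$ boundary edges. Otherwise, since the vertices of $\Gamma$ are non-adjacent in $H$, there are at least $2(|A|-|A_1|)-d|A_1|\ge|A|$. This proves the claim. By Cheeger's inequality \cite{Mohar}, the Laplacian of $H$ has second smallest eigenvalue at least $1/(8d\log^4n)$.

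Now,
\[
\langle f,(I-P)f\rangle=\frac12\sum_{x,y}P(x,y)(f(x)-f(y))^2+\frac12\sum_{x\text{ pendant}}f(x)^2.
\]
Up to a constant factor, this bounds the sum of $(f(x)-f(y))^2$ over all pairs of arcs that meet at a vertex or are the two halves of a mark. Choose an arc $x_v$ at each vertex $v$. The Laplacian bound, applied to the function $v\mapsto f(x_v)$, then gives \eqref{eq:gap}. If $R\ne\emptyset$ and $Pf=f$, then $f$ is constant and vanishes on the pendant arcs, so $f=0$. As $P$ is substochastic, its spectral radius is less than 1.

Finally, let $f\ge0$ have sum at most 1, and note that $Qf$ has the same properties. The minimum in \eqref{eq:gap} is at least $\|f\|^2-1/M$. Since $\|Pf\|\le\|f\|$,
\[
\|Qf\|^2\le\|f\|^2-\tfrac12\langle f,(I-P)f\rangle\le\|f\|^2-\tfrac\kappa2\left(\|f\|^2-1/M\right).
\]
So each column of $Q^{\tau/2}$ has squared norm at most $1/M+(1-\kappa/2)^{\tau/2}\le\rho/M$. The same argument applies to the rows, and the Cauchy--Schwarz inequality gives the bound on $Q^\tau$.
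\end{proof}

\section{Enumeration of Euler Tours}

Let $N_k$ be the average of $N(R)$ over all sets $R$ of $k$ edges of $H$. The sequence $N_k$ is non-decreasing, and $N_1=\P(X=1)$ is the probability that a transition system of $H$ is a single Euler tour. The goal of this section is the following bound.

\begin{thm}\label{thm:tours}
We have $\displaystyle N_1\ge(1-o(1))\,\frac12\sqrt{\frac{\pi}{qm}}\;e^{-\mu}$.
\end{thm}

We start with $k_1=\lceil qM+n^{2/3}\rceil$ marks, and remove them one at a time.

\begin{lem}\label{lem:top}
We have $N_{k_1}\ge(1-o(1))e^{-\mu}$.
\end{lem}

\begin{proof}
Mark each edge of $H$ independently with probability $q$. For each short closed trail $C$ of $H$, let $p_C$ be the probability that $C$ is a trail of $\sigma$ and has no mark. This event is independent of the corresponding events for all trails that are vertex-disjoint from $C$.

By Lemma \ref{lem:rare}(1), there is a negligible $\delta$ with $\sum_{C\ni v}p_C\le\delta$ for every vertex $v$. In particular, the trails that meet $\Gamma$ contribute a negligible amount to $\sum_Cp_C$. The other trails have the same probability in $H$ as in $G$. So Lemma \ref{lem:rare}(4) gives $\sum_Cp_C\le\mu+o(1)$.

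Let $x_C=(1+4L\delta)p_C$. Then $p_C\le x_C\prod_{C'}(1-x_{C'})$, where $C'$ runs over the short closed trails that meet $C$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, every short trail of $\sigma$ has a mark with probability at least $\prod_C(1-x_C)\ge(1-o(1))e^{-\mu}$.

The probability that some longer trail has no mark is at most $Mt^L$. Both this and the probability of having more than $k_1$ marks are smaller than every power of $1/n$, whereas $e^{-\mu}\ge n^{-3/2}$. The result follows from the monotonicity of $N_k$.
\end{proof}

For the next two lemmas we need a bound on the diagonal of $B$. Let $\theta$ be a binomial variable with parameters $\tau$ and $\frac12$, so that $Q^\tau=\E P^\theta$. Take expectations in the identity $B-I=\sum_{j=1}^\theta P^j+(B-I)P^\theta$. By Lemma \ref{lem:mix}, for $R\ne\emptyset$ we obtain
\begin{equation}\label{eq:diag}
(B-I)(x,x)\le\sum_{j=1}^\tau P^j(x,x)+\frac\rho M\sum_y(B-I)(x,y).
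\end{equation}

\begin{lem}\label{lem:middle}
We have $N_K\ge(1-o(1))\sqrt{K/k_1}\;N_{k_1}$.
\end{lem}

\begin{proof}
Let $K\le k<k_1$, and assume that $N_{k+1}\ge n^{-3}$. Let $R$ be a uniformly random set of $k$ marks. Multiply \eqref{eq:diag} by $\omega D_O$, sum over $O$ and the unmarked edges $x$, and average over $R$. By Corollary \ref{cor:mark}, this gives
\begin{equation}\label{eq:step}
2(M-k)(N_{k+1}-N_k)\le T_1+\frac\rho MT_2,
\end{equation}
where $T_1$ and $T_2$ come from the two sums in \eqref{eq:diag}.

To bound $T_1$, note that $\sum_{j\le\tau}\tr P^j\le\tau\sum_{j\ge1}\tr P^j/j=\tau\log(1/D)$. By \eqref{eq:double}, the total weight $\omega\sum_O1$ is at most $z(H)$. Jensen's inequality then gives $T_1\le\tau N_k\log(z(H)/N_k)$. The function $s\log(ez(H)/s)$ is increasing on $(0,1]$, and $\Gamma$ is admissible. Hence
\[
T_1\le\tau N_{k+1}\log\frac{ez(H)}{N_{k+1}}=O(\log^{10}n)\,N_{k+1}.
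\]

To bound $T_2$, we use Lemma \ref{lem:forest} and \eqref{eq:double}. Let $W$ be the number of ordered pairs of distinct unmarked edges that lie on a common strand. When $Y_R=1$, let $C$ be the closed trail without marks. Each unmarked edge is followed on its strand by exactly one sink, so
\[
T_2\le\tfrac12\E[W;\,Y_R=0]+MN_k+2\,\E\left[|C|^2;\,Y_R=1\right].
\]

For the first term, choose distinct unmarked edges $x$ and $y$ at random, and let $S=R\cup\{x,y\}$. Suppose that $Y_R=0$ and that $x$ and $y$ lie on a common strand. Then $Y_{S\setminus\{x\}}=0$, and $y$ is one of the at most two members of $S$ that are next to $x$ along its trail. Given $\sigma$, $S$ and $x$, the edge $y$ is uniform among $k+1$ edges. Therefore
\[
\tfrac12\E[W;\,Y_R=0]\le M(M-k)\,\frac{N_{k+1}}{k+1}.
\]

For the last term, let $\Lambda=M\log^2n/k$. The probability that $R$ misses some trail longer than $\Lambda$ is at most $Me^{-\log^2n}$. Also, $\E[|C|;\,Y_R=1]=(M-k)(N_{k+1}-N_k)$. Therefore
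\[
\E\left[|C|^2;\,Y_R=1\right]\le\Lambda(M-k)(N_{k+1}-N_k)+M^3e^{-\log^2n}.
\]

Substituting these bounds into \eqref{eq:step} and dividing by $2(M-k)$, we find
\[
\left(1-\frac{\rho\log^2n}{k}\right)(N_{k+1}-N_k)\le\left(\frac{1}{2k+2}+O\left(\frac{\log^{10}n}{n}\right)\right)N_{k+1}.
\]
It follows that
\[
N_k\ge\left(1-\frac1{2k+2}-O\left(\frac{\log^2n}{k^2}+\frac{\log^{10}n}{n}\right)\right)N_{k+1}.
\]
Over the range $K\le k<k_1$, the error terms add up to $O(\log^2n/K+q\log^{10}n)=o(1)$. Starting from Lemma \ref{lem:top} and decreasing $k$, we obtain $N_k\ge(1-o(1))\sqrt{k/k_1}\,N_{k_1}\ge n^{-3}$ at each step. This maintains our assumption and proves the lemma.
\end{proof}

When there are few marks, a closed trail without marks can have linear length, and the last term of $T_2$ is no longer small. In this range, we use the fact that the marks are far apart.

\begin{lem}\label{lem:bottom}
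We have $N_K\le(1+o(1))\,2\sqrt{K/\pi}\;N_1$.
\end{lem}

\begin{proof}
Call a mark \emph{isolated} if it is at distance greater than $b$ from every other mark. Let $R$ be a set of at most $K$ marks, of which $j$ are not isolated, and suppose that $i=|R|-2j\ge1$. We claim that for every edge $x\notin R$,
\begin{equation}\label{eq:few}
N(R\cup\{x\})\le\left(1+\frac{1+\delta}{2i}\right)N(R).
\end{equation}
Here and below, $\delta$ stands for a negligible quantity, not always the same one.

Fix a marked orientation. Let $u=B\one$ and $\bar u=\rho M^{-1}\sum_yu(y)$. The identity $B=\sum_{h<\theta}P^h+P^\theta B$ and Lemma \ref{lem:mix} give
\[
Q^\tau u\le u\le\tau+\bar u.
\]
At least $i$ sources belong to isolated marks. Let $s$ be one of them. The walk from $s$ with transition matrix $P$ does not backtrack, and it needs more than $b$ steps to reach a sink. By Lemma \ref{lem:walk}, it reaches a sink within $\tau$ steps with negligible probability. So row $s$ of $Q^\tau$ has sum at least $1-\delta$. The differences $\rho/M-Q^\tau(s,y)$ are then non-negative and have a negligible sum over $y$. Hence $u(s)\ge\bar u-\delta(\tau+\bar u)$.

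On the other hand, $\one^T(I-P)$ is the indicator of the sources. So the sum of $u$ over all sources is the number of arcs, which is $M+|R|$. It follows that $\bar u\le(1+\delta)M/i$, and hence $u\le(1+\delta)M/i$. The first sum in \eqref{eq:diag} is negligible by Lemma \ref{lem:walk}, and the second is at most $u(x)$. Therefore $(B-I)(x,x)\le(1+\delta)/i$, and Corollary \ref{cor:mark} gives \eqref{eq:few}.

Now let $R$ be a set of $K$ marks, at most $\sqrt K$ of which are not isolated. Build up $R$ by adding the isolated marks first. The remaining marks are then added with $i\ge K-3\sqrt K$. Since $N(\{x\})=N_1$ for every edge $x$, we obtain from \eqref{eq:few} that
\[
N(R)\le(1+o(1))\,N_1\prod_{i=1}^{K-1}\left(1+\frac1{2i}\right)=(1+o(1))\,2\sqrt{K/\pi}\;N_1.
\]

It remains to consider the sets with more than $\sqrt K$ marks that are not isolated. Such a set contains $h=\lceil\sqrt K/2\rceil$ marks, each of which is within distance $b$ of one of the other $K-h$ marks. Only $O(n^{0.4})$ edges lie within distance $b$ of a given edge. So these sets form a fraction of at most $(Kn^{-1/2})^h$ of all sets of $K$ marks. As $N(R)\le1$ and $N_K\ge n^{-3}$, they contribute $o(N_K)$ to the average.
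\end{proof}

Since $k_1=(1+o(1))qm$, Theorem \ref{thm:tours} follows by combining Lemmas \ref{lem:top}, \ref{lem:middle} and \ref{lem:bottom}.

\section{Enumeration of Eulerian Orientations}

We now return from Euler tours to orientations. Define
\[
F(H)=\E\left[2^X\prod_C\left(1-t^{|C|}\right)\right],
\]
where $C$ runs over the trails of a random transition system of $H$. This is a version of $z(H)$ in which short trails are suppressed. By Lemma \ref{lem:forest}, both $F(H)$ and $N_1$ are sums of determinants over the same set of orientations, so we can compare them term by term.

\begin{lem}\label{lem:compare}
We have $F(H)\ge(1-o(1))\,2qm\,N_1$.
\end{lem}

\begin{proof}
Take $R=\emptyset$, and fix an Eulerian orientation $O$ of $H$. By \eqref{eq:gap}, the eigenvalue 1 of $P$ is simple, and every other eigenvalue $\lambda$ has $\operatorname{Re}\lambda\le1-\kappa$. As $|\lambda|\le1$, we have $|\frac{1+\lambda}2|^2\le1-\frac\kappa2$, and $|1-s\lambda|\ge\min\{\kappa,1\}$ for $0\le s\le1$. Hence, for $0\le s<1$,
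\[
\sum_{j\ge0}s^j\tr\left(Q^\tau P^{j+1}\right)=\frac1{1-s}+\sum_{\lambda\ne1}\left(\frac{1+\lambda}2\right)^\tau\frac{\lambda}{1-s\lambda}\ge\frac1{1-s}-1.
\]
The traces of the powers of $P$ are non-negative, and $\theta\le\tau$. Therefore
\[
\sum_{j\ge1}s^{j-1}\tr P^j\ge\E\sum_{j\ge0}s^{\theta+j}\tr P^{\theta+j+1}\ge s^\tau\left(\frac1{1-s}-1\right)\ge\frac1{1-s}-\tau-1.
\]
Equivalently, the polynomial $g(s)=\det(I-sP)/(1-s)$ satisfies $(\log g)'(s)\le\tau+1$. So $g(t)\ge e^{-q(\tau+1)}g(1)$.

By Lemma \ref{lem:forest}, we have $g(1)=M\,\P_O(X=1)$. Since $q\tau=o(1)$, this gives
\[
\E_O\prod_C\left(1-t^{|C|}\right)=q\,g(t)\ge(1-o(1))\,qM\,\P_O(X=1).
\]
Summing over $O$ and applying \eqref{eq:double} to both sides proves the lemma.
\end{proof}

To finish, write $1=t^{|C|}+(1-t^{|C|})$ for each trail $C$ of a transition system of $G$, and expand the product over all trails. Let $\Gamma$ be the set of trails for which the first term is chosen. All terms are non-negative, so we may keep only those in which $\Gamma$ is admissible. This gives
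\[
z(G)\ge\sum_{\Gamma\text{ admissible}}F(G-\Gamma)\prod_{C\in\Gamma}2w(C)t^{|C|}.
\]
By Lemma \ref{lem:compare} and Theorem \ref{thm:tours}, each $F(G-\Gamma)$ is at least $(1-o(1))\sqrt{\pi qm}\,e^{-\mu}$. Then Lemmas \ref{lem:admissible} and \ref{lem:cycles} yield
\[
z(G)\ge(1-o(1))\sqrt{\pi qm}\;e^{\mu}\ge(1-o(1))\sqrt{\frac{\pi e^{-\gamma}m}{2\log_{d-1}n}}=(1-o(1))\,\Psi_d(n).
\]
If $n_0$ is large enough, this contradicts $z(G)<(1-\varepsilon)\Psi_d(n)$. Hence there is no minimal graph. Since $\varepsilon$ was arbitrary and $\EO(G)=z(G)S_d(n)$, Theorem \ref{thm:main} follows.

\end{document}
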